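\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Um}[1]{U^-[\overline{#1}]}
\newcommand{\Up}[1]{U^+[\overline{#1}]}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

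\begin{document}

\title[Graded algebras of character shifts]{On the graded algebra of a\\
character-shifted coideal subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quantum group $U_q(\g)$ with $q$ not a root of unity, we determine up to
localization the graded algebra of every character shift $\Um{w}_\phi$. The
answer is the one predicted by Conjecture~A of Lentner and Vocke, who
established it in type $A_n$. Our proof is short and is the same for all root
systems. The character produces a common eigenvector in one fixed
finite-dimensional module, and the graded algebra is read off from the leading
term of this vector. It follows that their necessary condition for a triangular
coideal subalgebra to be basic holds for every~$\g$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Borel subalgebra of a semisimple Lie algebra $\g$ is maximal among the
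subalgebras whose finite-dimensional irreducible representations all have
dimension one. Following a question of Heckenberger, Lentner and Vocke
\cite{LV17,LV19} carried this property over to right coideal subalgebras of
$U=U_q(\g)$. They call such a subalgebra \emph{basic} if it has no
finite-dimensional irreducible representation of dimension greater than one, and
\emph{Borel} if it is maximal among the basic ones. They found Borel subalgebras
with no classical counterpart, and proposed to study them through their graded
algebras.

The building blocks come from the classifications of Heckenberger and Schneider
\cite{HS13} and of Heckenberger and Kolb \cite{HK11}. Each Weyl group element $w$
gives a right coideal subalgebra $\Um{w}$ of $U^-$, and each character $\phi$ of
it gives a \emph{character shift} $\Um{w}_\phi$, which is usually not graded.
Conjecture~A in \cite{LV19} says that, after some elements $K_\mu$ are inverted,
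the graded algebra of $\Um{w}_\phi$ is generated by these elements and
$\Um{w'}$, where
\[
 w'=\Big(\prod_{\beta\in\supp(\phi)}s_\beta\Big)w .
\]
The main structural result of \cite{LV19} is that this holds in type $A_n$ and in
many further classical cases. The proof there obtains \emph{some} element $w'$
from the classification, and computes its length by a growth argument. It then
identifies $w'$ by induction on $\ell(w)$, excluding critical configurations of
roots case by case. The authors ask for a conceptual proof in all types, and we
know of no earlier one.

The goal of this article is to give such a proof. Let $v_w$ be an extremal vector
of weight $w\lambda$ in the irreducible module with highest weight
$\lambda=2\rho$, and let $\Theta$ be the quasi-$R$-matrix. We consider the vector
\[
 p=(\phi\otimes\id)\,\Theta\,(1\otimes v_w).
\]
It is a common eigenvector of $\Um{w}_\phi$, and its eigenvalues force its leading
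term to be a multiple of $v_{w'}$. The eigenvector property then bounds the graded
algebra from above, and the matrix coefficients of $p$ bound it from below. The
two bounds agree. We need no classification of coideal subalgebras, no induction
on $w$ and no case distinctions.

\medskip
The sections are organized as follows.

In Section~\ref{sec_prelim} we fix notation and state the results we quote. These
are standard facts on PBW bases, modules and $\Theta$, together with the
orthogonality of $\supp(\phi)$, which is already needed to define $w'$. No result
of \cite{LV19} is used.

In Section~\ref{sec_graded} we prove Conjecture~A for all $\g$
(Theorem~\ref{thm_A}). One ingredient, the description of $\Um{w}$ by matrix
coefficients, is an elementary variant of results of De Concini and Procesi
\cite{DP97} and Yakimov \cite{Yak10}. Yakimov's work also underlies the
classification of characters in \cite[Sec.~3]{HK11}, where the element $w'$ and
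its length first appear. The new step is the use of the eigenvector~$p$.

In Section~\ref{sec_triangular} we deduce, for all $\g$, the two statements on
triangular coideal subalgebras that depend on Conjecture~A in \cite{LV19}. The
second is the direction of their Conjecture~B that detects non-basic algebras.
For it we follow their commutator argument.

\section{Preliminaries}\label{sec_prelim}

\subsection{Quantum groups}

Let $\kk$ be an algebraically closed field of characteristic $0$, let
$q\in\kk^\times$ be not a root of unity, and let $\g$ be a finite-dimensional
semisimple Lie algebra. We write $\Phi^+$ for the positive roots, $\Lambda$ for
the root lattice, $W$ for the Weyl group and $\N=\{0,1,\dots\}$. For
$U=U_q(\g)=U^-U^0U^+$ we use the conventions of \cite{Jan96}, so for a simple
root $\alpha$
\[
 \Delta(E_\alpha)=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\qquad
 \Delta(F_\alpha)=F_\alpha\otimes K_\alpha^{-1}+1\otimes F_\alpha .
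\]
We write $\Delta(x)=x_{(1)}\otimes x_{(2)}$ and $U^{\le0}=U^-U^0$. The Hopf algebra
$U$ is $\Lambda$-graded, and $K_\nu xK_{-\nu}=q^{(\nu,\mu)}x$ for $x\in U_\mu$. For
$x\in U^-_{-\mu}$ we have
\begin{equation}\label{eq_coprod}
 \Delta(x)\in\bigoplus_{0\le\nu\le\mu}U^-_{-\nu}\otimes U^-_{\nu-\mu}K_{-\nu},
\end{equation}
and the components for $\nu=0$ and $\nu=\mu$ are $1\otimes x$ and
$x\otimes K_{-\mu}$.

Given $w\in W$, choose a reduced expression $s_{i_1}\cdots s_{i_N}$ of the longest
element that begins with $w=s_{i_1}\cdots s_{i_t}$. With Lusztig's automorphisms
$T_i$, put
\begin{gather*}
 \beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\\
 E_{\beta_k}=T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}E_{\alpha_{i_k}},\qquad
 F_{\beta_k}=T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}F_{\alpha_{i_k}}.
\end{gather*}
Then $\Phi^+(w):=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}=\{\beta_1,\dots,\beta_t\}$.
For $\ba\in\N^N$ let $|\ba|=\sum a_k\beta_k$ and
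\[
 E^\ba=E_{\beta_1}^{a_1}\cdots E_{\beta_N}^{a_N},\qquad
 F^\ba=F_{\beta_1}^{a_1}\cdots F_{\beta_N}^{a_N}.
\]
These monomials form bases of $U^+$ and $U^-$. Those with $a_k=0$ for all $k>t$
span subalgebras $\Up{w}$ and $\Um{w}$, which depend only on $w$
\cite[8.24]{Jan96}, \cite[Prop.~2.2]{DKP95}.

\begin{fact}[{\cite[6.12, 6.13, 7.1, 8.29, 8.30]{Jan96}}]\label{fact_pairing}
There is a bilinear pairing $(\,,\,)$ of $U^{\le0}$ with $U^0U^+$ with the
following properties.
\begin{enumerate}[a)]
\item For $y\in U^-$ and $x,x'\in U^+$ we have
$(y,xx')=(y_{(1)},x')(y_{(2)},x)$ and $(yK_\nu,x)=(y,x)$.
\item $(F^\ba,E^\bb)\neq0$ if and only if $\ba=\bb$. We put
$c_\ba=(F^\ba,E^\ba)^{-1}$.
\item The formal sum $\Theta=\sum_\ba c_\ba F^\ba\otimes E^\ba$, which is the
canonical element of the pairing and so is independent of the reduced
expression, satisfies
\[
 \Delta(F_\alpha)\,\Theta=\Theta\,(F_\alpha\otimes K_\alpha+1\otimes F_\alpha)
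 \qquad\text{for all simple roots }\alpha .
\]
\end{enumerate}
\end{fact}

The sources use $T_i$ in place of $T_i^{-1}$, and monomials in decreasing order.
One passes to our version by the anti-automorphism $\tau$ that fixes $E_\alpha$ and
$F_\alpha$. It satisfies $\tau T_i\tau=T_i^{-1}$ and preserves the pairing of $U^-$
with $U^+$ \cite[8.14, 6.16]{Jan96}.

\subsection{Character shifts and leading terms}

A subspace $A\subset U$ is a \emph{right coideal} if $\Delta(A)\subset A\otimes U$.
The algebras $\Um{w}$ and $S(\Up{w})$ are right coideals \cite[Thm.~2.12]{HK11}.
For $\Um{w}$ this also follows from Lemmas~\ref{lm_coaction}\,a) and
\ref{lm_two}\,a) below.

\begin{definition}
Let $A$ be a right coideal subalgebra and $\phi:A\to\kk$ a character. Then
$x\mapsto x^\phi:=\phi(x_{(1)})x_{(2)}$ is a map of algebras and of right
$U$-comodules. Its image $A_\phi$ is a right coideal subalgebra, the
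\emph{character shift} of $A$. For $A=\Um{w}$ we put
\[
 \supp(\phi)=\{\beta\in\Phi^+(w)\mid\phi(F_\beta)\neq0\}.
\]
\end{definition}

\begin{fact}[{\cite[Sec.~3.1]{HK11}}]\label{fact_orth}
The roots in $\supp(\phi)$ are pairwise orthogonal.
\end{fact}

This is stated in \cite{HK11} for the root vectors in $U^+$ defined with the $T_i$.
The anti-isomorphism $U^+\to U^-$, $E_\alpha\mapsto F_\alpha$, sends these to
nonzero multiples of our $F_\beta$. By the PBW basis, $\phi$ is nonzero on
$\Um{w}_{-\mu}$ exactly for $\mu\in\N\supp(\phi)$. In particular $\supp(\phi)$ does
not depend on the reduced expression.

We give $U_\mu$ the \emph{degree} $\hgt(\mu)$, so $\deg E_\alpha=1$,
$\deg K_\alpha=0$ and $\deg F_\alpha=-1$. Weight modules are graded by height in
the same way. We write $a_n$ for the component of degree $n$ of an element $a$.
The \emph{leading term} of $a\ne0$ is its nonzero component of highest degree.

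\begin{definition}
For a subspace $A\subset U$, let $\gr(A)\subset U$ be the span of the leading
terms of its nonzero elements. Its part of degree $n$ is
$\{a_n\mid a\in A,\ \deg a\le n\}$.
\end{definition}

For a subalgebra $A$ this is the associated graded algebra for the filtration by
degree, embedded in $U$ as in \cite[Sec.~5.1]{LV19}.

\begin{lemma}\label{lm_gr}
If $A$ is a right coideal subalgebra, then so is $\gr(A)$. If a vector $p$ in a
weight module is a common eigenvector of $A$, then its leading term is a common
eigenvector of $\gr(A)$.
\end{lemma}

\begin{proof}
Let $a,b\in A$ have degrees at most $n,m$. Then $a_nb_m=(ab)_{n+m}$. Write
$\Delta(a)=\sum_j a^j\otimes h^j$ with $a^j\in A$ and the $h^j$ homogeneous and
linearly independent. Since $\Delta$ is graded, $\deg a^j\le n-\deg h^j$ and
$\Delta(a_n)=\sum_j(a^j)_{n-\deg h^j}\otimes h^j$. This proves the first claim.

Let $ap=cp$ and let $p_d$ be the leading term of $p$. Then $a_np_d=c\,p_{d+n}$,
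which lies in $\kk p_d$ if $n\ge0$. If $n<0$, then $ap$ has no component of degree
$d$, so $c=0$.
\end{proof}

\subsection{Representations}

For a dominant integral weight $\lambda$ let $L(\lambda)$ be the
finite-dimensional irreducible module of type~$1$ with highest weight $\lambda$
\cite[Ch.~5]{Jan96}. Its weights have length at most $|\lambda|$. The weights in
$W\lambda$ are called \emph{extremal} and have multiplicity one.

\begin{lemma}\label{lm_extremal}
Let $\beta\in\Phi^+$, $e\in U_\beta$ and $f\in U_{-\beta}$, and assume that $[e,f]$
is a nonzero multiple of $K_\beta-K_\beta^{-1}$. If $0\ne v\in L(\lambda)$ has
extremal weight $\gamma$, then
\[
 ev\ne0\iff(\gamma,\beta)<0,\qquad\qquad fv\ne0\iff(\gamma,\beta)>0 .
\]
This applies to the pairs $(E_\beta,F_\beta)$ and $(S(E_\beta),S(F_\beta))$, for any
reduced expression.
\end{lemma}

\begin{proof}
If $(\gamma,\beta)\ge0$, then $|\gamma+\beta|>|\lambda|$, so $ev=0$. Likewise $fv=0$
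if $(\gamma,\beta)\le0$. If $(\gamma,\beta)\ne0$, then $[e,f]v\ne0$, so $ev$ and $fv$
do not both vanish. The two pairs are images of a pair $(E_\alpha,F_\alpha)$ under
an automorphism and an anti-automorphism that send $K_\alpha$ to
$K_\beta^{\pm1}$, so they satisfy the assumption.
\end{proof}

Now let $V$ be a finite-dimensional module of type~$1$ with weights in $\Lambda$.
The space $U^{\le0}\otimes V$ is a left module over $U^{\le0}\otimes U$, and we let
$U^{\le0}$ multiply the first factor from the right. Define
$\delta:V\to U^{\le0}\otimes V$ by
\[
 \delta(v)=\Theta(1\otimes v)\,K_{-\gamma}
 =\sum_\ba c_\ba F^\ba K_{-\gamma}\otimes E^\ba v\qquad\text{for }v\in V_\gamma .
\]
This is the usual Yetter--Drinfeld structure of $V$ over $U^{\le0}$. We check the
two identities we need, in order to fix the conventions.

\begin{lemma}\label{lm_coaction}
For $v\in V$ and $h\in U^{\le0}$ we have
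\begin{enumerate}[a)]
\item $(\Delta\otimes\id)\,\delta(v)=(\id\otimes\delta)\,\delta(v)$,
\item $\Delta(h)\,\delta(v)=\delta(h_{(1)}v)\,h_{(2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in V_\gamma$. By \eqref{eq_coprod} and Fact~\ref{fact_pairing}\,a), b), every
$y\in U^-$ satisfies
$\Delta(y)=\sum c_\ba c_\bb\,(y,E^\bb E^\ba)\,F^\ba\otimes F^\bb K_{-|\ba|}$. Hence
both sides of a) equal
\[
 \sum_{\ba,\bb}c_\ba c_\bb\;F^\ba K_{-\gamma}\otimes F^\bb K_{-\gamma-|\ba|}
 \otimes E^\bb E^\ba v .
\]
If b) holds for two elements $h$ and all $v$, it holds for their product. It holds
for $h=K_\mu$, because $\Theta$ commutes with $K_\mu\otimes K_\mu$. For
$h=F_\alpha$, Fact~\ref{fact_pairing}\,c) gives
\begin{align*}
 \Delta(F_\alpha)\,\delta(v)
 &=\Theta\big(q^{(\alpha,\gamma)}F_\alpha K_{-\gamma}\otimes v
   +K_{-\gamma}\otimes F_\alpha v\big)\\
 &=\delta(v)\,F_\alpha+\delta(F_\alpha v)\,K_\alpha^{-1}.\qedhere
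\end{align*}
\end{proof}

\section{The graded algebra of a character shift}\label{sec_graded}

\subsection{The statement}

Let $w\in W$ and let $\phi$ be a character of $\Um{w}$. Put
\[
 D=\gr(\Um{w}_\phi),\qquad G=\{K_{-\nu}\mid\nu\in\N\supp(\phi)\},\qquad
 w'=\Big(\prod_{\beta\in\supp(\phi)}s_\beta\Big)w ,
\]
and let $\tilde G$ be the group generated by $G$. By Fact~\ref{fact_orth} the order
of the reflections does not matter.

\begin{theorem}[Conjecture A of \cite{LV19}]\label{thm_A}
For every $\g$, $w$ and $\phi$ we have $D\cap U^0=\kk[G]$ and
\[
 \kk[\tilde G]\,D=\kk[\tilde G]\,\Um{w'},\qquad
 \ell(w')=\ell(w)-|\supp(\phi)| .
\]
More precisely, $D\subset\Um{w'}\,\kk[G]$, and there is $K_*\in G$ such that every
$\Lambda$-homogeneous $x\in\Um{w'}$ satisfies $xK_*^n\in D$ for all large $n$.
\end{theorem}

\begin{example}
Let $w=w_0$ be the longest element, so $\Um{w}=U^-$. Let $\Sigma$ be a set of
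pairwise orthogonal simple roots, and let $\phi$ be nonzero on exactly those
generators $F_\alpha$ with $\alpha\in\Sigma$. Then
$\Phi^+(w')=\Phi^+\setminus\Sigma$. So in the graded algebra the roots in $\Sigma$
are traded for the elements $K_\alpha^{-1}$, $\alpha\in\Sigma$, and all other
positive roots remain.
\end{example}

For the rest of this section, $\lambda=2\rho\in\Lambda$ is the sum of the positive
roots and $V=L(\lambda)$. For each $u\in W$ we fix a vector $0\ne v_u\in V$ of
weight $u\lambda$.

\subsection{Two descriptions of \texorpdfstring{$\Um{u}$}{U[u]}}

Let $u\in W$ have length $t$, and take root vectors for a reduced expression that
begins with $u$. Since $(u\lambda,\beta_k)$ is negative for $k\le t$ and positive
for $k>t$, Lemma~\ref{lm_extremal} gives
\begin{equation}\label{eq_signs}
 E_{\beta_k}v_u\ne0=F_{\beta_k}v_u\quad(k\le t),\qquad\quad
 E_{\beta_k}v_u=0\ne F_{\beta_k}v_u\quad(k>t).
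\end{equation}
In particular
\begin{equation}\label{eq_trivial}
 xv_u=\varepsilon(x)v_u\qquad\text{for all }x\in\Um{u}.
\end{equation}
The next lemma recovers $\Um{u}$ from $v_u$, once from below and once from above.
For a) compare \cite{DP97} and \cite[Sec.~3]{Yak10}. Part b) could also be deduced
from the classification in \cite{HS13}. The first reduction in its proof goes back
to Letzter \cite[Sec.~1]{Let02}.

\begin{lemma}\label{lm_two}
\begin{enumerate}[a)]
\item The elements $m^u_\xi=(\id\otimes\xi)\,\Theta(1\otimes v_u)$, for
$\xi\in V^*$, lie in $\Um{u}$ and generate it as an algebra.
\item Every right coideal $M\subset U^{\le0}$ with $Mv_u\subset\kk v_u$ is contained
in $\Um{u}\,U^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F^\ba\notin\Um{u}$, then $E^\ba$ ends in a root vector with index above $t$:
\begin{equation}\label{eq_ending}
 E^\ba=yE_{\beta_k}\qquad\text{for some $k>t$ and some monomial $y$}.
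\end{equation}

a) By \eqref{eq_signs} such an $E^\ba$ kills $v_u$. So
$m^u_\xi=\sum_\ba c_\ba\,\xi(E^\ba v_u)F^\ba$ lies in $\Um{u}$. Given
$\beta\in\Phi^+(u)$, choose $\xi$ supported on $V_{u\lambda+\beta}$ with
$\xi(E_\beta v_u)\ne0$. Then $m^u_\xi$ is a nonzero multiple of $F_\beta$ plus a
combination of products of root vectors of $\Um{u}$ of smaller height. By
induction on the height, the $m^u_\xi$ generate all $F_\beta$ with
$\beta\in\Phi^+(u)$.

b) The algebra generated by $M$ and $U^0$ satisfies the same assumptions, so let
$M$ be an algebra containing $U^0$. Conjugation by $U^0$ shows that $M$ is
$\Lambda$-graded. If $m=\sum_\nu x_\nu K_\nu\in M$ with $x_\nu\in U^-_{-\mu}$, then
the part of $\Delta(m)$ in $U\otimes U^0$ is
$\sum_\nu x_\nu K_\nu\otimes K_{\nu-\mu}$, so each $x_\nu$ lies in $M$. It therefore
suffices to show that every $x\in M\cap U^-_{-\mu}$ lies in $\Um{u}$. We use
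induction on $\hgt(\mu)$, the case $\mu=0$ being clear.

Expand $x=\sum_{|\ba|=\mu}c_\ba(x,E^\ba)F^\ba$, and consider a term as in
\eqref{eq_ending} with $y\ne1$. Then $\hgt(\beta_k)<\hgt(\mu)$, and
\[
 (x,E^\ba)=(x_{(1)},E_{\beta_k})\,(x_{(2)},y).
\]
The factors $x_{(1)}$ can be taken $\Lambda$-homogeneous in $M\cap U^-$, and only
those in $U^-_{-\beta_k}$ contribute. These lie in $\Um{u}$ by induction, so they are
orthogonal to $E_{\beta_k}$. Hence the term vanishes.

It follows that $x\in\Um{u}$, unless $\mu=\beta_k$ with $k>t$ and
$x\in cF_{\beta_k}+\Um{u}_{-\mu}$ with $c\ne0$. In that case
$xv_u=cF_{\beta_k}v_u$ by \eqref{eq_trivial}. By \eqref{eq_signs} this is a nonzero
vector of weight $u\lambda-\mu$, which contradicts $xv_u\in\kk v_u$.
\end{proof}

\subsection{The eigenvector of a character}

By Lemma~\ref{lm_two}\,a) the element $\theta=\Theta(1\otimes v_w)$ lies in
$\Um{w}\otimes V$. So we may define
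\begin{equation}\label{eq_p}
 p=(\phi\otimes\id)(\theta)
 =\sum_{F^\ba\in\Um{w}}c_\ba\,\phi(F^\ba)\,E^\ba v_w\;\in V .
\end{equation}

\begin{proposition}\label{prop_p}
\begin{enumerate}[a)]
\item $x^\phi p=q^{(w\lambda,\mu)}\phi(x)\,p$ for all $x\in\Um{w}_{-\mu}$.
\item $\delta(p)\,K_{w\lambda}\in\Um{w}_\phi\otimes V$.
\item The leading term of $p$ is a nonzero multiple of $v_{w'}$, and
$w'\lambda-w\lambda\in\N\supp(\phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Since $\Um{w}$ is a right coideal, Lemma~\ref{lm_coaction}\,b) and
\eqref{eq_trivial} give $\Delta(x)\,\delta(v_w)=\delta(v_w)\,x$. We insert
$\delta(v_w)=\theta K_{-w\lambda}$, move $K_{-w\lambda}$ to the right and cancel it:
\[
 \Delta(x)\,\theta=q^{(w\lambda,\mu)}\,\theta\,x .
\]
All first tensor factors lie in $\Um{w}$. Applying the algebra map $\phi$ to them
gives a).

b) Write $\theta=\sum_j x^j\otimes v^j$ with $x^j\in\Um{w}$.
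Lemma~\ref{lm_coaction}\,a) for $v_w$, after cancelling $K_{-w\lambda}$ in the first
factor, reads
\[
 \sum_j\Delta(x^j)(1\otimes K_{-w\lambda})\otimes v^j=\sum_jx^j\otimes\delta(v^j).
\]
Applying $\phi$ to the first factor gives
$\sum_j(x^j)^\phi K_{-w\lambda}\otimes v^j=\delta(p)$.

c) By \eqref{eq_p}, the component of $p$ of weight $w\lambda$ is $v_w$, so $p\ne0$,
and all weights occurring in $p$ have the form
\[
 \gamma=w\lambda+\sum_{\beta\in\supp(\phi)}n_\beta\beta,\qquad n_\beta\in\N .
\]
Let $\gamma$ be any such weight of maximal height, and let $\beta\in\supp(\phi)$. By
\eqref{eq_coprod},
\begin{equation}\label{eq_Fshift}
 F_\beta^\phi=\phi(F_\beta)K_{-\beta}+(\text{terms of negative degree}),
 \qquad\phi(F_\beta)\ne0 .
\end{equation}
Comparing the components of weight $\gamma$ in a) for $x=F_\beta$, we find
$q^{-(\gamma,\beta)}=q^{(w\lambda,\beta)}$. As $q$ is not a root of unity,
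\[
 (\gamma,\beta)=-(w\lambda,\beta).
\]
By orthogonality this says $n_\beta=-2(w\lambda,\beta)/(\beta,\beta)$ for every
$\beta\in\supp(\phi)$, that is, $\gamma=w'\lambda$. This weight has multiplicity
one.
\end{proof}

\begin{example}
For $\g=\sl_2$, $w=s_1$ and $\phi(F)=c\ne0$, the module $V$ has dimension three and
$v=v_w$ is a lowest weight vector. We have
\[
 p=v-(q-q^{-1})\,c\,Ev+\frac{(q-q^{-1})^2}{1+q^2}\,c^2E^2v,\qquad
 (F+cK^{-1})\,p=q^{-2}c\,p .
\]
The leading term is a highest weight vector, in agreement with $w'=1$.
\end{example}

\subsection{The proof of Conjecture A}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
\emph{The Cartan part.} By \eqref{eq_coprod}, $\Um{w}_\phi$ lies in the graded space
$U^-\kk[G]$, and hence so does $D$. By \eqref{eq_Fshift} the algebra $D$ contains
$G$. So $D\cap U^0=\kk[G]$.

\smallskip
\emph{The upper bound.} By Proposition~\ref{prop_p}\,a), $p$ is a common eigenvector
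of $\Um{w}_\phi$. By part c) and Lemma~\ref{lm_gr}, $D$ is a right coideal with
common eigenvector $v_{w'}$. Lemma~\ref{lm_two}\,b) gives $D\subset\Um{w'}U^0$.
Together with $D\subset U^-\kk[G]$ this yields
\begin{equation}\label{eq_upper}
 D\subset\Um{w'}\,\kk[G].
\end{equation}

\smallskip
\emph{The lower bound.} Put $K_*=K_{w\lambda-w'\lambda}\in G$, and let $\xi\in V^*$
be supported on one weight space $V_\eta$. By Proposition~\ref{prop_p}\,b),
\[
 (\id\otimes\xi)\big(\delta(p)\big)\,K_{w\lambda}\in\Um{w}_\phi .
\]
The component of $p$ of weight $\gamma$ contributes to this element a term in
$U_{\gamma-\eta}$. So the highest possible degree comes from the leading term of
$p$, and its contribution is a nonzero scalar times $m^{w'}_\xi K_*$. Hence
\[
 m^{w'}_\xi K_*\in D .
\]
These $m^{w'}_\xi$ are $\Lambda$-homogeneous, so they commute with $K_*$ up to
nonzero scalars, and they generate $\Um{w'}$ by Lemma~\ref{lm_two}\,a). Since $D$ is
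an algebra containing $K_*$, every $\Lambda$-homogeneous $x\in\Um{w'}$ satisfies
$xK_*^n\in D$, equivalently $K_*^nx\in D$, for all large $n$. With
\eqref{eq_upper} we obtain $\kk[\tilde G]D=\kk[\tilde G]\Um{w'}$.

\smallskip
\emph{The length.} This formula is contained in \cite[Sec.~3]{HK11}, but a dimension
count in the spirit of \cite[Sec.~5.3]{LV19} now gives it directly. Let
$\supp(\phi)=\{\beta_{k_1},\dots,\beta_{k_r}\}$ with $k_1<\dots<k_r$. Multiplying
$w$ from the left by $s_{\beta_{k_r}},\dots,s_{\beta_{k_1}}$ in turn deletes the
letters in positions $k_r,\dots,k_1$ of its reduced expression. So
$\ell(w')\le\ell(w)-r$.

Let $P_n$ be the sum of the spaces $U^-_{-\mu}K_{-\nu}$ with $\mu,\nu\ge0$ and
$\hgt(\mu+\nu)\le n$. By \eqref{eq_coprod}, the shift $x\mapsto x^\phi$ is injective
and maps $\Um{w}\cap P_n$ into $P_n$. The space $P_n$ is graded, and $\gr$ preserves
the dimension of finite-dimensional subspaces. So \eqref{eq_upper} gives
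\[
 \dim\big(\Um{w}\cap P_n\big)\le\dim\big(\Um{w'}\,\kk[G]\cap P_n\big).
\]
By the PBW bases, the two sides have order of growth $n^{\ell(w)}$ and
$n^{\ell(w')+r}$. Hence $\ell(w)\le\ell(w')+r$.
\end{proof}

\section{Consequences for triangular coideal subalgebras}\label{sec_triangular}

Let $w_\pm\in W$, and let $\phi_-$ and $\phi_+$ be characters of $\Um{w_-}$ and
$S(\Up{w_+})$. Let $D$, $\tilde G$, $K_*$ and $w_-'$ be attached to $(w_-,\phi_-)$
as in Theorem~\ref{thm_A}. The triangular right coideal subalgebras studied in
\cite{LV19} have the form
\begin{equation}\label{eq_triangular}
 C=\Um{w_-}_{\phi_-}\;\kk[L]\;S(\Up{w_+})_{\phi_+},
\end{equation}
where $\kk[L]$ is spanned by the $K_\nu$ for $\nu$ in a subgroup $L\subset\Lambda$
orthogonal to the supports of the characters.

\subsection{The graded algebra}

For $x\in S(U^+_\mu)=U^+_\mu K_{-\mu}$, the coproduct $\Delta(x)$ is $1\otimes x$ plus
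terms whose second factor has smaller degree. So the shift by $\phi_+$ does not
change leading terms, and
\begin{equation}\label{eq_plus}
 \gr\big(S(\Up{w_+})_{\phi_+}\big)=S(\Up{w_+}).
\end{equation}

\begin{corollary}
For $C$ as in \eqref{eq_triangular} we have
\[
 \kk[\tilde G]\,\gr(C)=\Um{w_-'}\;\kk[\tilde G]\,\kk[L]\;S(\Up{w_+}).
\]
\end{corollary}

\begin{proof}
We have $L\cap\Z\supp(\phi_-)=0$ by orthogonality. So by the triangular
decomposition of $U$, the multiplication map
$U^-\kk[\tilde G]\otimes\kk[L]\otimes S(U^+)\to U$ is injective. Any element of $C$
lies in a product of three finite-dimensional subspaces of the factors in
\eqref{eq_triangular}. Choose in each of them a basis with linearly independent
leading terms. By injectivity, the triple products of these basis elements again
have linearly independent leading terms, namely the products of the leading terms.
Hence $\gr(C)=D\,\kk[L]\,S(\Up{w_+})$ by \eqref{eq_plus}, and Theorem~\ref{thm_A}
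applies.
\end{proof}

\subsection{One direction of Conjecture B}

The following is shown in \cite[Sec.~6.2]{LV19} for algebras of the form
\eqref{eq_triangular}, assuming Conjecture~A. The idea of testing a commutator on a
finite-dimensional $U$-module is taken from there.

\begin{theorem}\label{thm_B}
Let $C\subset U$ be any subalgebra that contains $\Um{w_-}_{\phi_-}$ and
$S(\Up{w_+})_{\phi_+}$. If $\ell(w_-'^{-1}w_+)<\ell(w_-')+\ell(w_+)$, then $C$ has a
finite-dimensional irreducible representation of dimension greater than one.
\end{theorem}

\begin{proof}
The length of $w_-'^{-1}w_+$ is the size of the symmetric difference of
$\Phi^+(w_-')$ and $\Phi^+(w_+)$. So these sets have a common root $\beta$. Take root
vectors $E_\beta\in\Up{w_+}$ and $F_\beta\in\Um{w_-'}$. By \eqref{eq_plus} and
Theorem~\ref{thm_A}, there are $X,Y\in C$ with leading terms $e=S(E_\beta)$ and
$f=F_\beta K_*^n$ for some $n$. Then
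\[
 [X,Y]=[e,f]+(\text{terms of negative degree}).
\]
Write $\beta=u\alpha_i$ with $u\in W$, and put $\gamma=-u\varpi_i$, where $\varpi_i$
is the fundamental weight. Then $(\gamma,\beta)<0$ and $s_\beta\gamma=\gamma+\beta$.
Let $V'$ be the finite-dimensional irreducible module with extremal weight
$\gamma$, and let $0\ne v\in V'_\gamma$. Lemma~\ref{lm_extremal} gives $fv=0$ and
$ev\ne0$. The weight $s_\beta\gamma$ of $ev$ is extremal and pairs positively with
$\beta$, so also $fev\ne0$. Since $V'_\gamma=\kk v$, the vector $v$ is an eigenvector
of $[e,f]$ with nonzero eigenvalue.

On the graded space $V'$ the operator $[X,Y]$ is block triangular with diagonal
part $[e,f]$. So it is not nilpotent. If all composition factors of $V'$ over $C$
had dimension one, every commutator in $C$ would act nilpotently.
\end{proof}

\section{Outlook}

We mention two questions that this article does not settle.
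\begin{enumerate}
\item The other half of Conjecture~B in \cite{LV19} asks that an algebra
\eqref{eq_triangular} with $\ell(w_-'^{-1}w_+)=\ell(w_-')+\ell(w_+)$ be basic, and
Borel in the maximal case. This concerns all finite-dimensional $C$-modules,
whereas we only use restrictions of $U$-modules.
\item Theorem~\ref{thm_A} describes $D$ up to powers of $K_*$. For which $K\in G$ and
$x\in\Um{w'}$ does $xK$ itself lie in $D$?
\end{enumerate}

\end{document}
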